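\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

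\title{A Borsuk--Ulam approach to the generator problem for $W^{*}$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes recently constructed a separable $W^{*}$-bundle of $\textrm{II}_{1}$-factors in which no finite set of sections generates every fiber, even with the help of a sub-bundle whose fibers have uniformly bounded $1$-bounded entropy. We give a short proof of this theorem. It replaces Hayes' mean dimension theory by one application of the Borsuk--Ulam theorem at a single matrix size, and it shows that the entropy bound need not be uniform.
\end{abstract}
\maketitle

\section{Introduction}

Kadison's generator problem asks whether one operator suffices to generate any von Neumann algebra acting on a separable Hilbert space. Willig \cite{Willig} reduced it to $\textrm{II}_{1}$-factors, and a positive solution has now been announced \cite{OpenAI}. For simple $C^{*}$-algebras the corresponding statement is false, by work of Elliott, Li and Niu \cite{ELN}. Between these two settings lie Ozawa's $W^{*}$-bundles \cite{Ozawa}, which are continuous families of tracial von Neumann algebras. Hayes showed that generators for the fibers of such a bundle cannot in general be chosen continuously. (See \cite{JRW} for the bearing of this on regularity questions for bundles.)

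\begin{thm}[{\cite[Theorem 1.1]{Hayes}}]\label{thm: basic}
There exists a $W^{*}$-bundle over a compact metrizable space, whose fibers are $\textrm{II}_{1}$-factors with separable predual, in which no finite set of continuous sections generates every fiber.
\end{thm}

Hayes' main theorem is more precise, and allows the sections to be supplemented by a sub-bundle. We prove it in the following form, where $h$ denotes $1$-bounded entropy.

\begin{thm}\label{thm: main}
Let $Q$ be a $\textrm{II}_{1}$-factor with separable predual that embeds in a matrix ultraproduct with trivial relative commutant. For instance, $Q$ may be $L(\bF_{t})$ with $t>1$, or $L(G)$ with $G$ an i.c.c., residually finite group with Property (T). There is a $W^{*}$-bundle $M$ over a compact metrizable space $K$ with the following properties.
\begin{enumerate}[(i)]
\item \label{item: structure} $M$ is separable in the uniform $2$-norm and has the trivial bundle $C_{\sigma}(K,Q)$ as a sub-bundle. Every fiber $M_{p}$ is a nonamenable $\textrm{II}_{1}$-factor with separable predual, and $Q'\cap M_{p}=\bC$.
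\item \label{item: classes} Let $N$ be a sub-bundle each of whose fibers is hyperfinite, or has a Cartan subalgebra, or has diffuse central sequence algebra, or is generated by two commuting diffuse subalgebras, or is generated by one sequential commutation orbit \cite{KEP}. Then for all $s\in\bN$ and $a_{1},\dots,a_{s}\in M$ there is a $p\in K$ with
\[W^{*}(\{a_{1,p},\dots,a_{s,p}\}\cup N_{p})\ne M_{p}.\]
\item \label{item: entropy} The same conclusion holds for every sub-bundle $N$ such that $h(N_{p},\tau_{p})<+\infty$ for each $p\in K$.
\item \label{item: projections} Countably many projections generate a $*$-subalgebra of $M$ which is dense in the uniform $2$-norm.
\end{enumerate}
\end{thm}

Items (\ref{item: structure})--(\ref{item: entropy}) are \cite[Theorem 1.2]{Hayes}, and (\ref{item: projections}) is the refinement \cite[Theorem 1.3]{Hayes}. Separability of $Q_{*}$ is implicit there, being forced by (\ref{item: structure}). Item (\ref{item: entropy}) is slightly stronger than Hayes' statement, which assumes $\sup_{p}h(N_{p},\tau_{p})<+\infty$. Theorem \ref{thm: basic} is the case $N=C(K)$.

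\subsection*{Discussion of methods and earlier work}
The proof in \cite{Hayes} introduces a mean dimension $\delta_{MD}$ for tracially complete $C^{*}$-algebras, together with a relative version, and shows that both are independent of generators. The lower bound for $\delta_{MD}$ uses Szarek's volume ratio theorem, volumes of Schatten balls, and a continuous selection. The upper bound uses a variational principle \cite{MacMahon} and a comparison with free entropy dimension. The bundle is obtained from Choquet theory and Ozawa's theorem on completions over Bauer simplices.

We use none of these. Our bundle is built so that its sections are, by definition, sequences of continuous functions of a tuple $Z$ of $n\times n$ contractions. The values of $a_{1},\dots,a_{s}$ at $Z$ amount to $2sn^{2}$ real numbers. The values of any finite number of sections of $N$ are determined, up to a small error, by $7n^{2}$ linear measurements (Lemma \ref{lem: compression}). If $Z$ has $8(2s+7)$ entries, the Borsuk--Ulam theorem provides a $Z$ far from $0$ at which these $(2s+7)n^{2}$ numbers are the same as at $-Z$ (Lemma \ref{lem: antipodes}). So no polynomial in the sections can recover $Z$. This argument does not produce the invariant $\delta_{MD}$ or the sharp width estimates of \cite{Hayes}, which are of independent interest.

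Two guiding ideas are taken from \cite{Hayes}: adjoining universal variables to an irreducible copy of $Q$ to force factoriality, and obstructing generation through the topology of microstate spaces. The tools also have precedents. Bounding widths from below by the Borsuk--Ulam theorem is classical \cite{DHM,Gournay}, and Lemma \ref{lem: antipodes} is a matrix analogue of Siegel's bound for $\ell^{q}$-balls, obtained from nonlinear odd maps of spheres \cite{Siegel}. The space of high rank matrices in its proof is of the kind constructed in \cite{Roth,CMW}. Lemma \ref{lem: compression} is a projection argument in the manner of Ma\~n\'e \cite{Mane} and Johnson--Lindenstrauss \cite{JL}. Ultraproducts of $W^{*}$-bundles come from \cite[Section 3]{BBSTWW}.

\section{Preliminaries}

\subsection{Notation}
We write $\bM_{n}$ for the complex $n\times n$ matrices, $\tr$ for their normalized trace, and $\Ball(A)$ for the set of contractions in a $C^{*}$-algebra $A$. For a finite tuple $x$ in a tracial von Neumann algebra $(N,\tau)$ we put $\|x\|_{2}^{2}=\sum_{i}\tau(x_{i}^{*}x_{i})$. Thus $\bM_{n}^{m}$ is a Euclidean space of real dimension $2mn^{2}$.

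\subsection{$W^{*}$-bundles}
Let $K$ be a compact Hausdorff space. A \emph{$W^{*}$-bundle} over $K$ is a unital $C^{*}$-algebra $M$ with a unital central copy of $C(K)$ and a faithful tracial conditional expectation $\bE\colon M\to C(K)$, such that $\Ball(M)$ is complete in the \emph{uniform $2$-norm} $\|x\|_{\bE}=\|\bE(x^{*}x)\|^{1/2}$. For $p\in K$, let $x\mapsto x_{p}$ be the GNS representation of the trace $\tau_{p}(x)=\bE(x)(p)$. Its image, the \emph{fiber} $M_{p}$, is a von Neumann algebra \cite[Theorem 11]{Ozawa}. The function $p\mapsto\|x_{p}\|_{2}$ is continuous, with maximum $\|x\|_{\bE}$.

A \emph{sub-bundle} is a $C^{*}$-subalgebra that contains $C(K)$ and has $\|\cdot\|_{\bE}$-complete unit ball. The \emph{trivial bundle} $C_{\sigma}(K,Q)$ consists of the norm bounded, $\|\cdot\|_{2}$-continuous functions $K\to Q$.

\subsection{Microstates and $1$-bounded entropy}\label{sec: entropy}
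The \emph{law} $\ell_{b}$ of a sequence $b=(b_{j})_{j\in\bN}$ of contractions in a tracial von Neumann algebra $(N,\tau)$ is the function $w\mapsto\tau(w(b))$ on $*$-monomials. Laws carry the topology of pointwise convergence. For an open set $\cO$ of laws, put
\[\Gamma_{m}^{(n)}(\cO)=\{(B_{1},\dots,B_{m}):B\in\Ball(\bM_{n})^{\bN},\ \ell_{B}\in\cO\}.\]
For $\Gamma\subseteq\bM_{n}^{m}$, let $K^{\mathrm{orb}}_{\varepsilon}(\Gamma)$ be the least size of a set $S\subseteq\Gamma$ such that every point of $\Gamma$ is within $\|\cdot\|_{2}$-distance $\varepsilon$ of a unitary conjugate of a point of $S$. If $b$ generates $N$, the \emph{$1$-bounded entropy} of $N$ is
\[h(N,\tau)=\sup_{m,\varepsilon}\ \inf_{\cO\ni\ell_{b}}\ \limsup_{n\to\infty}\frac{1}{n^{2}}\log K^{\mathrm{orb}}_{\varepsilon}(\Gamma_{m}^{(n)}(\cO)).\]
It does not depend on $b$ \cite[Appendix A]{Hayes2018}. Each of the five conditions in Theorem \ref{thm: main}(\ref{item: classes}) is known to imply $h\leq0$ \cite{Jung,Hayes2018}; see \cite[Section 1.2]{HJNS} for the first four and \cite[Fact 2.9]{KEP} for the last. So, as in \cite{Hayes}, item (\ref{item: classes}) is a special case of (\ref{item: entropy}).

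Entropy enters our argument only through the following standard estimate.

\begin{lem}\label{lem: covering}
Suppose that $b$ generates $N$ and $h(N,\tau)<+\infty$, and fix $m\in\bN$. For every sufficiently small $\varepsilon>0$ there is an open set $\cV\ni\ell_{b}$ such that, for all large $n$, the set $\Gamma_{m}^{(n)}(\cV)$ is covered by at most $\varepsilon^{-3n^{2}}$ balls of $\|\cdot\|_{2}$-radius $\varepsilon$.
\end{lem}

\begin{proof}
Fix a real number $H>h(N,\tau)$. Given $\varepsilon\in(0,1)$, choose $\cV$ with $K^{\mathrm{orb}}_{\varepsilon/2}(\Gamma_{m}^{(n)}(\cV))\leq e^{Hn^{2}}$ for large $n$. Put $\eta=\varepsilon/(4\sqrt{m})$. By comparing volumes in $\bM_{n}$, the unitary group has an operator norm $\eta$-net of size at most $(3/\eta)^{2n^{2}}$. Replacing a unitary $U$ by the nearest point of the net moves $UBU^{*}$ by at most $\varepsilon/2$, for any $B\in\Ball(\bM_{n})^{m}$. So $(144me^{H}\varepsilon^{-2})^{n^{2}}$ balls suffice, and $144me^{H}\leq\varepsilon^{-1}$ for small $\varepsilon$.
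\end{proof}

\section{Two dimension estimates}

\subsection{Antipodal points in matrix balls}
Recall the Borsuk--Ulam theorem: if $S$ is the unit sphere of a Euclidean space of dimension greater than $D$, then every continuous map $S\to\bR^{D}$ takes the same value at some pair of antipodal points.

\begin{lem}\label{lem: antipodes}
Let $d,n\in\bN$, and let $f\colon\Ball(\bM_{n})^{8d}\to\bR^{dn^{2}}$ be continuous. Then $f(Z)=f(-Z)$ for some $Z$ with $\|Z\|_{2}>1/2$.
\end{lem}

\begin{proof}
Put $l=\lfloor n/4\rfloor$. Given complex polynomials $g_{0},\dots,g_{l}$ of degree at most $l$, form the matrix whose $(i,i+j)$ entry is $g_{j}(i)$ for $0\leq j\leq l$ and $1\leq i\leq n-j$, and whose other entries vanish. Suppose $j$ is the least index with $g_{j}\neq0$. Then for at least $n-j-l\geq n/2$ values of $i$, the first nonzero entry of row $i$ is in column $i+j$, and these rows are linearly independent. So these matrices form a subspace $W\subseteq\bM_{n}$ of real dimension $2(l+1)^{2}>n^{2}/8$, in which every nonzero element has rank at least $n/2$.

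Let $S$ be the unit sphere of $W^{8d}$. For $\eta>0$, define an odd continuous map
\[\phi_{\eta}\colon S\to\Ball(\bM_{n})^{8d},\qquad\phi_{\eta}(Y)=\big(Y_{i}(\eta+Y_{i}^{*}Y_{i})^{-1/2}\big)_{i=1}^{8d}.\]
As $\eta$ decreases to $0$, the quantity $\|\phi_{\eta}(Y)\|_{2}^{2}$ increases to $\sum_{i}\rank(Y_{i})/n\geq1/2$. By compactness, there is an $\eta$ with $\|\phi_{\eta}\|_{2}>1/2$ on all of $S$. Since $\dim_{\bR}W^{8d}>dn^{2}$, we may apply the Borsuk--Ulam theorem to $f\circ\phi_{\eta}$.
\end{proof}

\subsection{Linear compression of microstates}
The point of the next lemma is that the constant $7$ depends on neither $m$ nor $\delta$.

\begin{lem}\label{lem: compression}
Let $\cL$ be a compact set of laws, each the law of a sequence generating an algebra with $h<+\infty$. Let $m\in\bN$ and $\delta>0$. Then there is an open set $\cO\supseteq\cL$ such that, for all large $n$, some real linear map $T\colon\bM_{n}^{m}\to\bR^{7n^{2}}$ satisfies
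\begin{equation}\label{eqn: injective}
TB=TB'\ \Longrightarrow\ \|B-B'\|_{2}<\delta
\end{equation}
for all $B,B'\in\Gamma_{m}^{(n)}(\cO)$.
\end{lem}

\begin{proof}
If $m\leq3$, take $T$ injective. Otherwise identify $\bM_{n}^{m}$ isometrically with $\bR^{7n^{2}}\oplus\bR^{(2m-7)n^{2}}$, and let $T$ be a Haar random orthogonal transformation followed by projection to the first summand. For $v\neq0$ and $\theta>0$ we have
\begin{equation}\label{eqn: small ball}
\bP\big(\|Tv\|\leq\theta\|v\|\big)\leq(2^{m}\theta^{7})^{n^{2}}.
\end{equation}
Indeed, the left side is the proportion of the Euclidean unit ball occupied by the points $x=(x',x'')$ with $\|x'\|\leq\theta\|x\|$. The map $(x',x'')\mapsto(x'/\theta,x'')$ has determinant $\theta^{-7n^{2}}$ and sends these points into the ball of radius $\sqrt{2}$.

Fix $\ell,\ell'\in\cL$. Choose $\varepsilon<\delta/4$ with $2^{m}(4/\delta)^{7}\varepsilon<1$, and small enough that Lemma \ref{lem: covering} gives neighborhoods $\cV\ni\ell$ and $\cV'\ni\ell'$. Suppose \eqref{eqn: injective} fails for some $B\in\Gamma_{m}^{(n)}(\cV)$ and $B'\in\Gamma_{m}^{(n)}(\cV')$. Let $v$ be the difference of the centers of covering balls containing $B$ and $B'$. Then $v$ is within $2\varepsilon$ of $B-B'$, so $\|v\|\geq\delta/2$ and $\|Tv\|\leq2\varepsilon\leq(4\varepsilon/\delta)\|v\|$. There are at most $\varepsilon^{-6n^{2}}$ pairs of centers. By \eqref{eqn: small ball}, the probability that such $B,B'$ exist is therefore at most
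\[\big(2^{m}(4/\delta)^{7}\varepsilon\big)^{n^{2}},\]
which tends to $0$.

Finitely many of the sets $\cV\times\cV'$ cover $\cL\times\cL$. By the tube lemma, their union contains $\cO\times\cO$ for some open $\cO\supseteq\cL$. For this $\cO$, the map $T$ has the required property with probability tending to $1$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Factors with irreducible embeddings into matrix ultraproducts}
We first check the examples of $Q$ named in Theorem \ref{thm: main}. They are folklore (compare \cite[Section 6.1]{Hayes}), and nothing later depends on them. For a countable i.c.c.\ group $G$, it suffices to find finite-dimensional unitary representations $\pi_{k}$ with $\tr\circ\pi_{k}\to\delta_{e}$ pointwise, a finite set $F\subseteq G$, and a constant $C$ such that
\begin{equation}\label{eqn: gap}
\|X-\tr(X)1\|_{2}^{2}\leq C\sum_{g\in F}\|[\pi_{k}(g),X]\|_{2}^{2}\quad\text{for all $k$ and $X$.}
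\end{equation}
The $\pi_{k}$ then embed $L(G)$ in an ultraproduct, where \eqref{eqn: gap} still holds.

If $G$ is residually finite, the regular representations of its finite quotients show that $\delta_{e}$ lies in the closed convex hull of the normalized characters of finite-dimensional irreducible representations. As $L(G)$ is a factor, $\delta_{e}$ is an extreme trace, so by Milman's theorem it is a limit of such characters $\tr\circ\pi_{k}$. If $G$ also has Property (T), then Schur's lemma and a Kazhdan pair, applied to $\Ad\pi_{k}$, give \eqref{eqn: gap}. An example is $G=SL_{3}(\bZ)$.

For a free group of rank $2,3,\dots,\infty$, send the generators to independent Haar unitaries $U_{i}\in\bM_{k}$. In probability, the characters tend to $\delta_{e}$ \cite{Voiculescu}, and the norm of $\frac{1}{4}\sum_{i=1}^{2}(\Ad U_{i}+\Ad U_{i}^{*})$ on trace zero matrices tends to $\sqrt{3}/2<1$ \cite{Hastings}. This gives suitable $\pi_{k}$. Finally, for $1<t<\infty$ the factor $L(\bF_{t})$ is an amplification of $L(\bF_{2})$ \cite{Dykema,Radulescu}, and amplification preserves both irreducible inclusions and the class of matrix ultraproducts.

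\subsection{Construction of the bundle}
From now on fix $Q\subseteq\cM=\prod_{k\to\omega}\bM_{n_{k}}$ with $Q'\cap\cM=\bC$. Since $Q$ is infinite-dimensional, $\lim_{k\to\omega}n_{k}=\infty$.

\begin{cons}\label{cons: bundle}
Let $\Omega_{k}$ be the compact space $\Ball(\bM_{n_{k}})^{\bN}$. Let $\cA$ be the $C^{*}$-algebra of bounded sequences $x=(x^{(k)})_{k}$ with $x^{(k)}\in C(\Omega_{k},\bM_{n_{k}})$, modulo the ideal on which
\[\|x\|_{\bE}=\lim_{k\to\omega}\ \max_{Z\in\Omega_{k}}\|x^{(k)}(Z)\|_{2}\]
vanishes. Scalar-valued functions give a central $C^{*}$-subalgebra $\cZ\subseteq\cA$. The formula $\bE(x)=(\tr\circ x^{(k)})_{k}$ defines a tracial conditional expectation onto $\cZ$ with $\|\bE(x^{*}x)\|^{1/2}=\|x\|_{\bE}$. Constant functions give an inclusion $\cM\subseteq\cA$, and the coordinate functions $Z\mapsto Z_{i}$ give elements $y_{i}\in\cA$.

Let $A$ be the smallest unital $\bE$-invariant $C^{*}$-subalgebra of $\cA$ containing all the $y_{i}$ and a fixed countable $\|\cdot\|_{2}$-dense subset of $Q$. It is norm separable, so $\bE(A)=A\cap\cZ=C(K)$ for a compact metrizable space $K$. Define $M$ to be the $\|\cdot\|_{\bE}$-closure of $A$ in $\cA$.
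\end{cons}

Each $z=(Z^{(k)})_{k}\in\prod_{k}\Omega_{k}$ defines a $*$-homomorphism
\[\ev_{z}\colon\cA\to\cM,\qquad\ev_{z}(x)=\big(x^{(k)}(Z^{(k)})\big)_{k\to\omega},\]
which is the identity on $Q$. On $C(K)$ it is a character, hence evaluation at a point $p(z)\in K$. Since $\|\bE(x)\|\leq\|x\|_{\bE}$, we have $\bE(M)=C(K)$, and so
\begin{equation}\label{eqn: evaluation}
\lim_{k\to\omega}\tr\big(x^{(k)}(Z^{(k)})\big)=\ev_{z}(\bE(x))=\tau_{p(z)}(x)\quad\text{for all $x\in M$.}
\end{equation}

\begin{prop}\label{prop: bundle}
$M$ is a $W^{*}$-bundle over $K$ satisfying (\ref{item: structure}) and (\ref{item: projections}) of Theorem \ref{thm: main}.
\end{prop}

\begin{proof}
\emph{The bundle.} By construction $M$ is a $\|\cdot\|_{\bE}$-closed, $\|\cdot\|_{\bE}$-separable $C^{*}$-subalgebra of $\cA$ containing $Q$. So we only need $\Ball(\cA)$ to be complete, which is proved in the usual way. Given contractions $x_{j}$ with $\|x_{j+1}-x_{j}\|_{\bE}<2^{-j}$, choose contractive representatives inductively, redefining $x_{j+1}^{(k)}$ to be $x_{j}^{(k)}$ on the $\omega$-null set of $k$ where $\max_{Z}\|x_{j+1}^{(k)}(Z)-x_{j}^{(k)}(Z)\|_{2}>2^{-j}$. The uniform limits $\lim_{j}x_{j}^{(k)}$ then represent the limit of the $x_{j}$.

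\emph{The fibers.} Let $p\in K$. Choose $f\in C(K)$ vanishing exactly at $p$, represent it by scalar functions $f^{(k)}$, and let $Z^{(k)}$ minimize $|f^{(k)}|$. As $f$ is not invertible in $C(K)$, it is not invertible in $\cZ$, so $\lim_{k\to\omega}f^{(k)}(Z^{(k)})=0$. Thus $p=p(z)$ for $z=(Z^{(k)})_{k}$. By \eqref{eqn: evaluation}, the map $\ev_{z}$ induces trace-preserving inclusions
\[Q\subseteq M_{p}\subseteq\cM.\]
Hence $Q'\cap M_{p}=\bC$, and $M_{p}$ is a $\textrm{II}_{1}$-factor. It is $\|\cdot\|_{2}$-separable, so its predual is separable. If it were amenable, it would be generated by an increasing sequence of matrix algebras \cite{Connes}. Each of these commutes with a trace zero unitary, so a diagonal argument would give a trace zero unitary in $M_{p}'\cap\cM=\bC$, which is absurd.

\emph{The trivial sub-bundle.} Any $g\in C_{\sigma}(K,Q)$ is a uniform $\|\cdot\|_{2}$-limit of functions $p\mapsto\sum_{i}\varphi_{i}(p)g(p_{i})$, with $(\varphi_{i})$ a finite partition of unity and $p_{i}\in K$. The corresponding elements $\sum_{i}\varphi_{i}g(p_{i})\in M$ have norm at most $\|g\|$. By completeness there is a unique $x\in M$ with $x_{p}=g(p)$ for all $p$, and $g\mapsto x$ is the required embedding.

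\emph{Projections.} Using a unital copy of $\bM_{2}$ in $Q$, write $M=\bM_{2}(eMe)$. Take two projections generating $\bM_{2}$, together with the projections
\[\begin{pmatrix}c&\sqrt{c-c^{2}}\\ \sqrt{c-c^{2}}&e-c\end{pmatrix}\]
for $c$ in a countable $\|\cdot\|_{\bE}$-dense set of positive contractions of $eMe$. The $*$-algebra they generate contains $\bM_{2}$ and every such $c$, so it is dense.
\end{proof}

\subsection{Failure of finite generation}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $M$ be the bundle of Construction \ref{cons: bundle}. By Proposition \ref{prop: bundle} and Section \ref{sec: entropy}, only (\ref{item: entropy}) remains. Suppose that $N$ is as in (\ref{item: entropy}), that $a\in M^{s}$, and that $a_{p}$ and $N_{p}$ generate $M_{p}$ for every $p$. We may assume that the $a_{i}$ are contractions.

The $*$-algebra $D$ generated by $a$ and $N$ is $\|\cdot\|_{\bE}$-dense in $M$, by the following patching argument, also used in \cite{Hayes}. Let $x\in M$ and $\varepsilon>0$. For each $p$ there is a $c\in D$ such that $\|x_{q}-c_{q}\|_{2}<\varepsilon$ for $q=p$, and hence for all $q$ in a neighborhood of $p$. Cover $K$ by finitely many such neighborhoods, with corresponding elements $c_{i}$, and take a subordinate partition of unity $\varphi_{i}\in C(K)\subseteq N$. Then $\sum_{i}\varphi_{i}c_{i}\in D$ is within $\varepsilon$ of $x$.

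Put $d=2s+7$ and $r=8d$. By density there are $m\in\bN$, a tuple $b\in\Ball(N)^{m}$, and $*$-polynomials $P=(P_{1},\dots,P_{r})$ with
\begin{equation}\label{eqn: approximation}
\sum_{i=1}^{r}\|y_{i}-P_{i}(a,b)\|_{\bE}^{2}<\frac{1}{16}.
\end{equation}
On tuples of matrix contractions, $P$ is $\|\cdot\|_{2}$-Lipschitz with a constant $L\geq1$ independent of the matrix size. Put $\delta=1/(2L)$.

Extend $b$ to a sequence $\widetilde{b}$ which is $\|\cdot\|_{\bE}$-dense in $\Ball(N)$. Then $\widetilde{b}_{p}$ generates $N_{p}$, and its law depends continuously on $p$. Apply Lemma \ref{lem: compression} to $m$, $\delta$, and the compact set $\cL=\{\ell_{\widetilde{b}_{p}}:p\in K\}$, obtaining an open set $\cO\supseteq\cL$. Choose contractive representatives for the entries of $a$ and $\widetilde{b}$. For $\omega$-almost every $k$, every $Z\in\Omega_{k}$ satisfies:
\begin{enumerate}[(a)]
\item \label{item: close} $\|(Z_{1},\dots,Z_{r})-P(a^{(k)}(Z),b^{(k)}(Z))\|_{2}<1/4$;
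\item \label{item: law} the law of $\widetilde{b}^{(k)}(Z)$ lies in $\cO$.
\end{enumerate}
Here (\ref{item: close}) follows from \eqref{eqn: approximation} and the definition of $\|\cdot\|_{\bE}$. If (\ref{item: law}) were false, we could choose $z=(Z^{(k)})_{k}$ with $Z^{(k)}$ violating it for $\omega$-almost every $k$. But by \eqref{eqn: evaluation} the laws of $\widetilde{b}^{(k)}(Z^{(k)})$ converge along $\omega$ to the law of $\widetilde{b}_{p(z)}$, which lies in the open set $\cO$.

Fix one such $k$, with $n=n_{k}$ large enough that Lemma \ref{lem: compression} supplies a map $T$. Regard $\Ball(\bM_{n})^{r}$ as a subset of $\Omega_{k}$ by appending zeros, and apply Lemma \ref{lem: antipodes} to
\[f(Z)=\big(a^{(k)}(Z),\,Tb^{(k)}(Z)\big)\in\bM_{n}^{s}\times\bR^{7n^{2}}\cong\bR^{dn^{2}}.\]
We obtain a $Z$ with $\|Z\|_{2}>1/2$ and $f(Z)=f(-Z)$. Thus $a^{(k)}(Z)=a^{(k)}(-Z)$, and $\|b^{(k)}(Z)-b^{(k)}(-Z)\|_{2}<\delta$ by (\ref{item: law}) and \eqref{eqn: injective}. Using (\ref{item: close}) at both $Z$ and $-Z$ gives
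\[1<\|Z-(-Z)\|_{2}<\frac{1}{4}+L\delta+\frac{1}{4}=1,\]
a contradiction.
\end{proof}

\end{document}
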